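\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\swapnumbers
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\newtheorem*{exem}{Example}
\newtheorem*{exems}{Examples}

\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\Zl}{\overline{\mathbb Z}_l}
\newcommand{\Fl}{\overline{\mathbb F}_l}
\newcommand{\BC}{\mathcal B}
\newcommand{\PC}{\mathcal P}
\newcommand{\ZC}{\mathcal Z}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Speh}{\mathrm{Speh}}
\newcommand{\LT}{\mathrm{LT}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[Whittaker functionals and induction lattices]{Whittaker functionals and
the induction lattices of Steinberg and Lubin--Tate representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 20C08}
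\keywords{Modular representations, Steinberg representation, stable lattices}

\begin{abstract}
We give a short proof of Boyer's theorem on the reduction modulo $l$ of a
generalized Steinberg representation of $GL_n(K)$, by counting Whittaker
functionals on Jacquet modules. The same argument finds all the
subrepresentations of the reduction of the induction lattice. The graph of
extensions is the Hasse diagram of a refinement order, which corrects the
description given in 2008. We then treat the elliptic representations of
Lubin--Tate type, under two hypotheses neither of which can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a finite extension $K/\mathbb Q_p$, a prime $l\neq p$, and an integral
irreducible cuspidal $\Ql$-representation $\pi$ of $GL_g(K)$. Its reduction
$\varrho$ modulo $l$ is irreducible and cuspidal. Let $m=m(\varrho)$ be the
number of distinct twists $\varrho\{i\}=\varrho\otimes|\det|^i$,
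$i\in\mathbb Z$, except that $m=l$ if this number is $1$. Let $\PC_s$ be the set
of partitions of $s$ with parts in
$$\BC=\{1,\ m,\ ml,\ ml^2,\dots\}.$$
The main theorem of Boyer's paper \cite[3.1.5]{B1} computes the reduction of the
generalized Steinberg representation $\St_s$ attached to the segment
$\pi,\pi\{1\},\dots,\pi\{s-1\}$:
$$r_l(\St_s)=\sum_{\lambda\in\PC_s}I_\lambda,\qquad
I_\lambda\simeq\prod_{b\in\BC}L\bigl(\rho_b,n_b(\lambda)\bigr).$$
Here $n_b(\lambda)$ is the number of parts equal to $b$, $\rho_b$ is a cuspidal
representation of $GL_{bg}(K)$, and $L(\rho_b,n)$ corresponds to the sign
character of a Hecke algebra. The representation $I_\lambda$ is irreducible of
\emph{level} $\lambda$, meaning that its cuspidal support lives on
$\prod_jGL_{\lambda_jg}(K)$. The theorem also says that all the constituents of
the Jacquet modules of $I_\lambda$ have level $\lambda$.

We prove this theorem, for all $\pi$, $l$ and $s$, as Proposition
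\ref{prop-main}. The proof rests on two observations. First, a non-zero Jacquet
module of $\St_s$ has only one Whittaker functional up to scalars, and cuspidal
representations are generic. So each level occurs at most once (Lemma
\ref{lem-unique}). Second, a product of cuspidal representations with sizes
$\lambda\in\PC_s$ maps to the reduction of a lattice of $\St_s$, and the
Whittaker functional does not vanish on its image $U_\lambda$. So each level
occurs (Lemma \ref{lem-exist}).

The lattice in question is Boyer's induction lattice, and the $U_\lambda$
determine the structure of its reduction. By Proposition \ref{prop-lattice}, the
constituents of $U_\lambda$ are the $I_\mu$ such that $\lambda$ refines $\mu$,
and every subrepresentation is a sum of $U_\lambda$'s. The graph of extensions
is therefore the Hasse diagram of $\PC_s$ for refinement. In \cite[3.2.1]{B1} it
is asserted to be a path. \emph{That assertion holds if and only if
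$s<m(l+1)$} (Corollary \ref{coro-path}). The other properties of the lattice
stated there hold for all $s$. So does the existence of a filtration in reverse
lexicographic order, which is the form in which the result is recalled in
\cite[\S1.4]{B2}.

In \S\ref{sec-LT} we pass to the Lubin--Tate representations $\LT_{t,s}$. If
$m>2$ and $m\nmid s$, their constituents are indexed by $\PC_{t-1}$ and given by
the formula of \cite[4.1.3]{B1}, and the graph of the induction lattice is the
Hasse diagram of $\PC_{t-1}$ (Propositions \ref{prop-LT} and
\ref{prop-LTlattice}). These two hypotheses do not appear in \cite{B1}, but
\emph{the statement is false if either is omitted}; see the examples at the end
of \S\ref{sec-LTconst}. All our references to \cite{B1}, including these
corrections, concern the text of May 2008.

The only earlier proof of the main theorem known to us is Boyer's. It computes
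the Jacquet modules of the expected constituents, then removes these
constituents one at a time in a double induction; the lattice needs another
double induction. Here the constituents are found before any formula for them is
known, and their Jacquet modules require no computation. We use no result of
\cite{B1}, only the general theory recalled in \S\S\ref{sec-back}
and~\ref{sec-level}. Our first observation is the $p$-adic form of an idea used
for the Steinberg module of a finite reductive group by Gow \cite{Go}, Szechtman
\cite{Sz} and Geck \cite{Ge}. The genericity of the socle, which we obtain along
the way, is proved in \cite[\S1.4]{B2} by restriction to the mirabolic subgroup;
lattices with generic socle were studied by Emerton and Helm \cite{EH}. The
order on $\PC_s$ is the analogue of Doty's order on the composition factors of a
symmetric power \cite{Do}.

\section{Background on the representations of $GL_n(K)$}\label{sec-back}

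Representations are smooth. Those with coefficients in a field have finite
length, and a \emph{constituent} is an irreducible subquotient. A representation
of $GL_{ng}(K)$ is said to have \emph{size} $n$. We write $q$ for the
cardinality of the residue field of $K$, and fix a square root of $q$ in $\Zl$.

\subsection{Parabolic functors}

We write $V\times V'$ for normalized parabolic induction. For a composition
$\alpha=(\alpha_1,\dots,\alpha_r)$, we write $J_\alpha$ for the normalized
Jacquet functor of the standard parabolic subgroup with blocks of sizes
$\alpha_j$; blocks of size $0$ are ignored. Both functors are exact, $J_\alpha$
is left adjoint to induction, and $\times$ is commutative on Grothendieck groups
\cite[\S1.1, Proposition 2.6]{MS1}.

By the \emph{geometric lemma} \cite[2.8]{D1},
$J_\alpha(V_1\times\dots\times V_k)$ has a filtration whose graded pieces are
obtained as follows. Apply a functor $J_{(a_{i1},\dots,a_{ir})}$ to each $V_i$,
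where $\sum_ia_{ij}=\alpha_j$, and then, for each $j$, induce the $j$-th blocks
together. If the $V_i$ are cuspidal, the pieces are thus the
$\bigotimes_j\prod_{i\in A_j}V_i$, one for each way of distributing the $V_i$
into groups $A_j$ of total size $\alpha_j$. In particular, only blocks of
integral size occur for subquotients of products of twists of $\pi$ or of
$\varrho$.

\subsection{Steinberg, Speh and Lubin--Tate representations over $\Ql$}
\label{sec-char0}

The following facts are due to Zelevinsky \cite{Z}. The representation
$\Pi_s=\pi\times\pi\{1\}\times\dots\times\pi\{s-1\}$ has a unique irreducible
quotient $\St_s$, which is generic, and a unique irreducible subrepresentation
$\Speh_s$. For every composition $\alpha$ of $s$,
\begin{equation}\label{eq-JSt}
J_\alpha\St_s=\bigotimes_j\St_{\alpha_j}\{c_j\},\qquad
c_j=\alpha_{j+1}+\dots+\alpha_r .
\end{equation}
There are irreducible representations $\LT_{t,s}$, for $1\leq t\leq s$, and
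exact sequences
\begin{equation}\label{eq-LT}
0\to\LT_{t,s}\to\St_t\times\Speh_{s-t}\{t\}\to\LT_{t+1,s}\to0
\qquad(0\leq t\leq s),
\end{equation}
where $\LT_{0,s}=\LT_{s+1,s}=0$. Twisting $\St_s$ and $\LT_{t,s}$ by
$\{\frac{1-s}2\}$ gives the representations written $[\overleftarrow{s-1}]_\pi$
and $[\overleftarrow{t-1},\overrightarrow{s-t}]_\pi$ in \cite{B1}.

\subsection{Generic and cuspidal representations over $\Fl$}

For a representation $V$ of a product of general linear groups, let $w(V)$ be
the dimension of its space of Whittaker functionals. We call $V$ \emph{generic}
if $w(V)\neq0$, and \emph{degenerate} otherwise. We use two results of
Vign\'eras.
\begin{itemize}
\item[(W)] The function $w$ is additive in exact sequences and is preserved by
reduction modulo $l$. One has $w(V\times V')=w(V\otimes V')=w(V)w(V')$, and
$w(\sigma)=1$ for $\sigma$ irreducible cuspidal \cite[III.1, III.5.10]{V1}.
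\item[(C)] For $\sigma$ irreducible cuspidal, the unique generic constituent of
$\sigma\times\sigma\{1\}\times\dots\times\sigma\{n-1\}$ is cuspidal exactly when
$n=1$ or $n=m(\sigma)l^k$ with $k\geq0$ \cite[III.5.14]{V1},
\cite[Proposition 6.4]{MS1}.
\end{itemize}
For $b\in\BC$, let $\rho_b$ be the cuspidal constituent of
$\varrho\times\dots\times\varrho\{b-1\}$; thus $\rho_1=\varrho$. Since
$\varrho\{m\}\simeq\varrho$ and $\times$ is commutative on Grothendieck groups,
\begin{equation}\label{eq-twist}
\rho_b\{1\}\simeq\rho_b\qquad\text{for } b>1 .
\end{equation}

\subsection{Lattices and their reductions}

A \emph{lattice} in a $\Ql$-representation $V$ is a stable $\Zl$-submodule
$\Lambda$ spanned by a basis of $V$. It is finitely generated over the group
algebra, and its invariants under an open pro-$p$ subgroup are free of finite
rank. Its reduction $\overline\Lambda=\Lambda\otimes\Fl$ has finite length, and
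the class $r_l(V)$ of $\overline\Lambda$ in the Grothendieck group does not
depend on $\Lambda$. Induction and Jacquet functors take lattices to lattices
and commute with reduction. For all this see \cite[\S1.2]{MS1} and
\cite[Proposition 6.7]{D1}.

The \emph{graph of extensions} of a multiplicity-free representation has the
constituents as vertices. It has an arrow $V\to V'$ when some subquotient is a
non-split extension with subrepresentation $V'$ and quotient $V$. We say that
$U$ has \emph{head} $V$ if $U\neq0$ and all its irreducible quotients are
isomorphic to $V$. The next lemma is standard; compare \cite{Be}.

\begin{lemm}\label{lem-head}
\textup{(a)} Let $M$ be multiplicity free, and let $U\subset M$ have head $V$.
Then $U$ lies in every subrepresentation $U'\subset M$ of which $V$ is a
constituent.

\textup{(b)} Two lattices $\Lambda,\Lambda'$ in the same representation, whose
reductions are multiplicity free with the same head $V$, are homothetic.
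\end{lemm}

\begin{proof}
(a) As $V$ does not occur in $M/U'$, the image of $U$ in $M/U'$ has no
irreducible quotient, so it is zero.

(b) Since $\Lambda'$ is finitely generated, we can scale it so that
$\Lambda'\subset\Lambda$ and $\overline{\Lambda'}\to\overline\Lambda$ is
non-zero. The image of this map has $V$ as a quotient, so it is
$\overline\Lambda$ by (a). Nakayama's lemma, applied to the invariants of each
open pro-$p$ subgroup, gives $\Lambda'=\Lambda$.
\end{proof}

\section{Levels and superunipotent representations}\label{sec-level}

\subsection{The level of an irreducible representation}

We need two general facts about cuspidal supports over $\Fl$.
\begin{itemize}
\item[(S)] An irreducible representation is a subrepresentation of a product of
irreducible cuspidal representations, and also a quotient of such a product. All
these products have the same multiset of factors, the cuspidal support
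\cite[II.2.20]{V1}, \cite[Th\'eor\`eme 2.1]{MS1}.
\item[(P)] For finitely many distinct $b$, let $V_b$ be irreducible, with
cuspidal support made of representations of size $b$. Then $\prod_bV_b$ is
irreducible, hence independent of the order of the factors. Every irreducible
representation is such a product \cite[Th\'eor\`eme 4.18]{MS2}.
\end{itemize}
The \emph{level} of an irreducible representation is the partition formed by the
sizes of the terms of its cuspidal support. The level of a tensor product is the
union of the levels of its factors. A constituent of a product of twists of
$\varrho$ is \emph{superunipotent} if its level is $(1,\dots,1)$. In \cite{B1},
a level $\lambda\in\PC_s$ is recorded by the sequence $\underline i$ with
$i_k=n_{ml^k}(\lambda)$, and $\PC_s$ is called $\mathcal I_s$.

\begin{lemm}\label{lem-level}
\textup{(a)} If $V$ is irreducible and $\alpha$ is any ordering of its level,
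then $J_\alpha V$ has an irreducible cuspidal quotient.

\textup{(b)} If $Y$ is a quotient of a product of twists of $\varrho$, then every
irreducible quotient of a Jacquet module $J_\alpha Y$ has level $(1,\dots,1)$.
\end{lemm}

\begin{proof}
(a) Cuspidal representations of different sizes commute, by (P). So $V$ embeds
in a product of cuspidal representations of sizes $\alpha_1,\alpha_2,\dots$ in
this order, and we apply adjunction.

(b) Such a quotient is a quotient of one of the graded pieces given by the
geometric lemma, and we apply (S).
\end{proof}

\subsection{Segments and Hecke algebras}\label{sec-hecke}

We recall the definition of the factors in the product formula; see
\cite[\S4]{MS2}, \cite[\S7]{MS1} and \cite{MS3}. Let $\sigma$ be irreducible
cuspidal of size $b$. There is a bijection $F$ from the irreducible
representations whose cuspidal support consists of $n$ unramified twists of
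$\sigma$, to the simple modules over an affine Hecke algebra of $GL_n$. Its
quadratic relations are $(T_i+1)(T_i-u)=0$, where $u\in\Fl^\times$ is a power of
$q$, and $m(\sigma)$ is the least $k\geq2$ such that $1+u+\dots+u^{k-1}=0$.
Extend $F$ by zero to the other constituents of products of unramified twists of
$\sigma$. On Grothendieck groups, $F$ then takes parabolic induction and Jacquet
functors to induction and restriction of modules.

A character of the Hecke algebra sends all the $T_i$ to $u$, or all of them to
$-1$. The corresponding representations are denoted by $Z(\sigma',n)$ and
$L(\sigma',n)$ respectively, where $\sigma'$ runs through the unramified twists
of $\sigma$. They are compatible with twisting, and
$$J_{(ab,cb)}Z(\sigma,a+c)=Z(\sigma,a)\otimes Z(\sigma,c)\{a\},\qquad
J_{(ab,cb)}L(\sigma,a+c)=L(\sigma,a)\{c\}\otimes L(\sigma,c).$$
If $J_{(b,\dots,b)}V$ is irreducible, then $F(V)$ has dimension one. Hence:
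\begin{itemize}
\item[(H)] An irreducible $V$ such that $J_{(b,\dots,b)}V$ is a tensor product
of $n$ unramified twists of $\sigma$ is of the form $Z(\sigma',n)$ or
$L(\sigma',n)$. The two families coincide if $n=1$, or if $m(\sigma)=2$, that
is, $u=-1$.
\end{itemize}
Finally, $Z(\sigma,n)$ is degenerate for $n\geq2$, and $r_l(\Speh_n)$ is the
irreducible representation $Z_n:=Z(\varrho,n)$ \cite[V.9]{V2},
\cite[2.2.3]{D2}.

\section{The reduction of the Steinberg representation}

Fix a lattice $\Lambda_1$ in $\pi$. The \emph{induction lattice}
$\Lambda_s\subset\St_s$ is the image of
$\Lambda_1\times\Lambda_1\{1\}\times\dots\times\Lambda_1\{s-1\}$. We put
$S_s=\overline{\Lambda_s}$, a quotient of
$\varrho\times\dots\times\varrho\{s-1\}$. Since $\Pi_s$ has only one irreducible
quotient, the map $\Pi_s\to\St_s$ factors through
$\St_{\alpha_1}\times\St_{\alpha_2}\{\alpha_1\}\times\cdots$ for every
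composition $\alpha$ of $s$. This gives surjections
\begin{equation}\label{eq-surj}
\Lambda_{\alpha_1}\times\Lambda_{\alpha_2}\{\alpha_1\}\times\cdots
\twoheadrightarrow\Lambda_s,\qquad
S_{\alpha_1}\times S_{\alpha_2}\{\alpha_1\}\times\cdots\twoheadrightarrow S_s .
\end{equation}
The case $\alpha=(s-1,1)$ is the recursion that defines the lattice $RI_{\Zl}$
of \cite{B1}.

\subsection{Composition factors}

Put $w_\alpha(V)=w(J_\alpha V)$. This function is additive in exact sequences,
and \eqref{eq-JSt} and (W) give
\begin{equation}\label{eq-one}
w_\alpha(S_s)=1\qquad\text{for every composition $\alpha$ of $s$.}
\end{equation}

\begin{lemm}\label{lem-unique}
Let $V$ be a constituent of $S_s$, of level $\lambda$. Then $\lambda\in\PC_s$.
For every ordering $\alpha$ of $\lambda$, $V$ is the only term of a composition
series of $S_s$ on which $w_\alpha$ is non-zero. In particular, $S_s$ is
multiplicity free and its constituents have distinct levels.
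\end{lemm}

\begin{proof}
By Lemma \ref{lem-level}(a), $J_\alpha V$ has a cuspidal constituent
$\bigotimes_j\sigma_j$. It is generic, so $w_\alpha(V)\neq0$, and \eqref{eq-one}
gives the second assertion. By \eqref{eq-JSt}, $\sigma_j$ is a twist of the
generic constituent of $S_{\alpha_j}$. Since it is cuspidal, (C) gives
$\alpha_j\in\BC$.
\end{proof}

\begin{lemm}\label{lem-exist}
\textup{(a)} For every $\lambda\in\PC_s$, there is a generic subrepresentation
$U_\lambda\subset S_s$ which is a quotient of
$\rho_{\lambda_1}\times\rho_{\lambda_2}\{\lambda_1\}\times\cdots$.

\textup{(b)} The socle of $S_s$ is irreducible and generic.
\end{lemm}

\begin{proof}
We use induction on $s$. Suppose first that $\lambda$ has at least two parts.
Then $\rho_{\lambda_j}\subset S_{\lambda_j}$ for each $j$, by (b) in smaller
size. Let $U_\lambda$ be the image of
$$\rho_{\lambda_1}\times\rho_{\lambda_2}\{\lambda_1\}\times\cdots
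\ \hookrightarrow\ S_{\lambda_1}\times S_{\lambda_2}\{\lambda_1\}\times\cdots
\ \twoheadrightarrow\ S_s .$$
All three terms have $w=1$. So the cokernel of the first arrow is degenerate, as
is its quotient $S_s/U_\lambda$. Hence $U_\lambda$ is generic.

Now let $V\subset S_s$ be irreducible, of level $\lambda$. If $\lambda=(s)$,
then $V$ is cuspidal, hence generic. Otherwise $U_\lambda$ has been defined. Its
irreducible quotients have level $\lambda$, so its head is $V$ by Lemma
\ref{lem-unique}. Lemma \ref{lem-head}(a) gives $U_\lambda\subset V$, and again
$V$ is generic. Since $w(S_s)=1$, this proves (b). Finally, if $s\in\BC$, we
take for $U_{(s)}$ the socle $\rho_s$.
\end{proof}

\begin{prop}[Boyer's theorem]\label{prop-main}
\leavevmode
\begin{itemize}
\item[(i)] One has $r_l(\St_s)=\sum_{\lambda\in\PC_s}I_\lambda$, where
$I_\lambda$ is irreducible of level $\lambda$.
\item[(ii)] For every $\alpha$, the class of $J_\alpha I_\lambda$ is the sum of
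the constituents of level $\lambda$ of $r_l(J_\alpha\St_s)$.
\item[(iii)] One has $I_\lambda\simeq\prod_{b\in\BC}L(\rho_b,n_b(\lambda))$.
\end{itemize}
\end{prop}

\begin{proof}
(i) An irreducible quotient of $U_\lambda$ has level $\lambda$, and Lemma
\ref{lem-unique} gives the rest.

(ii) By \eqref{eq-JSt} and (i), $J_\alpha S_s$ is multiplicity free, with
constituents $X=\bigotimes_jI_{\mu^j}\{c_j\}$ for $\mu^j\in\PC_{\alpha_j}$. Let
$\beta$ be the concatenation of the $\mu^j$. It is an ordering of the level $\mu$
of $X$, and the Jacquet module of $X$ with blocks $\beta$ is generic. If $X$
occurs in $J_\alpha I_\lambda$, then $w_\beta(I_\lambda)\neq0$, so $\lambda=\mu$
by Lemma \ref{lem-unique}. As $X$ occurs in some $J_\alpha I_\lambda$, this
proves (ii).

(iii) Put $n_b=n_b(\lambda)$ and write $I_\lambda=\prod_bV_b$ as in (P), with
$b$ decreasing. By adjunction, $\bigotimes_bV_b$ occurs in a Jacquet module of
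$S_s$. So $V_b$ is a twist of $I_{(b^{n_b})}$ by an integer, which is $0$ for
$b=1$. In view of \eqref{eq-twist}, it remains to show that
$I_{(b^n)}\simeq L(\rho_b,n)$. By (ii),
$$J_{(b,\dots,b)}I_{(b^n)}=
\rho_b\{(n-1)b\}\otimes\dots\otimes\rho_b\{b\}\otimes\rho_b ,$$
so (H) applies. If $I_{(b^n)}=L(\sigma',n)$, the last factor shows that
$\sigma'=\rho_b$, as required.

Otherwise $I_{(b^n)}=Z(\sigma',n)$, with $n\geq2$ and $m(\rho_b)\neq2$. Applying
$J_{((n-2)b,2b)}$ and (ii), we find that $I_{(b,b)}$ is a twist of
$Z(\sigma',2)$, hence degenerate. But $U_{(b,b)}$ is a generic quotient of
$\rho_b\times\rho_b\{b\}\simeq\rho_b\times\rho_b\{1\}$. Its generic constituent
is not cuspidal, by (C), so it has level $(b,b)$ by the geometric lemma. It is
therefore $I_{(b,b)}$, a contradiction.
\end{proof}

\begin{rema}
The operation $\boxtimes\,\sigma$ of \cite{B1} is transport through the Hecke
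algebra. By (iii) for the trivial character, the representation written
$I_{\underline0}([\overleftarrow{n-1}])\boxtimes\sigma$ there is thus
$L(\sigma,n)$, and (iii) is the product formula of \cite[3.1.5]{B1}. Moreover,
the Aubert involution commutes with $r_l$ and exchanges $\Speh_s$ and $\St_s$ up
to sign. So $I_{(1^s)}$ is the only superunipotent term in the Aubert dual of
$Z_s$. In other words, it is the Zelevinsky dual of $Z_s$ \cite{MS3}, as stated
in \cite{B1}.
\end{rema}

\subsection{Structure of the induction lattice}

For $\lambda,\mu\in\PC_s$, write $\lambda\preceq\mu$ if $\lambda$ refines $\mu$,
that is, if $\mu$ is obtained by merging parts of $\lambda$. Each $b\in\BC$
divides the next element $b^+$ of $\BC$. So the covering relations of this order
consist in merging $b^+/b$ parts equal to $b$ into one part $b^+$.

\begin{prop}\label{prop-lattice}
\leavevmode
\begin{itemize}
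\item[(i)] The subrepresentation $U_\lambda$ has head $I_\lambda$, and its
constituents are the $I_\mu$ with $\mu\succeq\lambda$.
\item[(ii)] Taking constituents is a bijection from the subrepresentations of
$S_s$ to the upward closed subsets of $\PC_s$. The graph of extensions of $S_s$
has an arrow $I_\lambda\to I_\mu$ if and only if $\mu$ covers $\lambda$.
\item[(iii)] Up to homothety, $\Lambda_s$ is the only lattice of $\St_s$ whose
reduction has head $I_{(1^s)}$.
\item[(iv)] For every $\alpha$, one has
$J_\alpha\Lambda_s\simeq\bigotimes_j\Lambda_{\alpha_j}\{c_j\}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The irreducible quotients of $U_\lambda$ have level $\lambda$, which gives
the head. By Lemma \ref{lem-unique}, $I_\mu$ occurs in $U_\lambda$ if and only
if $J_\mu U_\lambda$ is generic. If $\lambda$ does not refine $\mu$, then
$J_\mu U_\lambda=0$ by the geometric lemma. If it does, then
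$J_\mu I_\lambda\neq0$ by Proposition \ref{prop-main}(ii). By (iv), proved
independently below, $J_\mu U_\lambda$ is then a non-zero subrepresentation of
$\bigotimes_jS_{\mu_j}\{c_j\}$. The socle of this tensor product is the tensor
product of the socles, which is irreducible and generic by Lemma
\ref{lem-exist}(b). So $J_\mu U_\lambda$ is generic.

(ii) By Lemma \ref{lem-head}(a), a subrepresentation contains $U_\lambda$
whenever $I_\lambda$ is one of its constituents, and it is then the sum of these
$U_\lambda$. With (i), this gives the bijection. Hence $I_\lambda$ and $I_\mu$
form a subquotient of length two exactly when $\{\lambda,\mu\}$ is a difference
of two upward closed sets, that is, when no element lies strictly between
$\lambda$ and $\mu$. This subquotient splits if $\lambda$ and $\mu$ are
incomparable. If $\lambda\prec\mu$, its only irreducible subrepresentation is
$I_\mu$.

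(iii) and (iv) By Lemma \ref{lem-level}(b) and Proposition \ref{prop-main}(i),
$S_s$ has head $I_{(1^s)}$, and both $J_\alpha S_s$ and
$\bigotimes_jS_{\alpha_j}\{c_j\}$ have head
$\bigotimes_jI_{(1^{\alpha_j})}\{c_j\}$. Apply Lemma \ref{lem-head}(b).
\end{proof}

The \emph{reverse lexicographic order} is the total order on $\PC_s$ in which
$\lambda<\mu$ if $n_b(\lambda)<n_b(\mu)$ for the largest $b$ where these numbers
differ.

\begin{coro}\label{coro-path}
There is a unique composition series of $S_s$ whose factors, read from the head
to the socle, are the $I_\lambda$ in increasing reverse lexicographic order. The
graph of extensions is the path through the $I_\lambda$ in this order if and
only if $s<m(l+1)$.
\end{coro}

\begin{proof}
Merging parts increases a partition for $<$, so the final segments for $<$ are
upward closed for $\preceq$. This gives the composition series. The graph is the
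stated path if and only if $\preceq$ is total. If $s<m(l+1)$, then $\PC_s$
consists of partitions $(m^i,1^{s-im})$ with $i\leq l$, together with
$(ml,1^{s-ml})$ when $s\geq ml$, and these form a chain. If $s\geq m(l+1)$, then
$(m^{l+1},1^{s-m(l+1)})$ and $(ml,1^{s-ml})$ are incomparable: the first has
fewer parts equal to $1$, and the second has a larger greatest part.
\end{proof}

\begin{exem}
For $l=2$ one has $m=2$, and the graph of $S_6$ is
$$(1^6)\to(2,1^4)\to(2^2,1^2)
\begin{array}{ccc}\nearrow&(2^3)&\searrow\\[2pt]
\searrow&(4,1^2)&\nearrow\end{array}(4,2).$$
\end{exem}

\begin{rema}
The sum in Proposition \ref{prop-main}(ii) is in fact direct. By Proposition
\ref{prop-lattice}(iv), we can write $J_\alpha I_\lambda=N/N'$ with
$N\subset\bigotimes_jS_{\alpha_j}\{c_j\}$. If
$X=\bigotimes_jI_{\mu^j}\{c_j\}$ occurs in $N/N'$, then $N$ contains
$\bigotimes_jU_{\mu^j}\{c_j\}$ by Lemma \ref{lem-head}(a). The only constituent
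of level $\lambda$ of this tensor product is $X$, so its image in $N/N'$ is $X$.
\end{rema}

\section{The reduction of the Lubin--Tate representations}\label{sec-LT}

\subsection{Composition factors}\label{sec-LTconst}

Let $E(t,s)$ be the sum, with multiplicities, of the superunipotent constituents
of $r_l(\LT_{t,s})$. It is non-zero for $1\leq t\leq s$, because
$J_{(1,\dots,1)}\LT_{t,s}\neq0$. For $0\leq t\leq s$, put
$$C(t,s)=L(\varrho,t)\times Z_{s-t}\{t\}.$$

\begin{lemm}\label{lem-C}
If $m\nmid s$, then every constituent $V$ of $C(t,s)$ is superunipotent.
\end{lemm}

\begin{proof}
By the geometric lemma, the first factor of a constituent of $J_{(n,s-n)}V$
occurs in some $L(\varrho,a)\{t-a\}\times Z_c\{t\}$ with $a+c=n$, hence in a
twist of $\varrho\times\dots\times\varrho\{n-1\}$. Now $Z_c$ is degenerate for
$c\geq2$. So is $L(\varrho,a)=I_{(1^a)}$ for $a\geq m$: then $(1^a)$ is not
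maximal in $\PC_a$, so $I_{(1^a)}$ is not the socle of $S_a$. Thus a generic
first factor has size $n\leq m$.

By Lemma \ref{lem-level}(a) and (C), every part of the level of $V$ is therefore
$1$ or $m$. The part $1$ occurs, since $m\nmid s$. Suppose that $m$ also occurs,
and write $V=V_1\times V_m$ as in (P). The geometric lemma then gives a
constituent of $J_{(m+1,s-m-1)}V$ with first factor $\sigma\times\sigma'$, where
$\sigma$ and $\sigma'$ are cuspidal of sizes $1$ and $m$. This factor is generic
of size $m+1$, which is impossible.
\end{proof}

The next lemma amounts to the irreducibility of hook Specht modules, due to Peel
\cite{Pe} for symmetric groups. We give a direct proof. The idea of using the
Lie algebra generated by reflections appears, in characteristic zero, in Marin's
work \cite{Ma}.

\begin{lemm}\label{lem-hook}
If $m>2$ and $m\nmid s$, then $C(t,s)$ has length at most $2$.
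\end{lemm}

\begin{proof}
Apply \S\ref{sec-hecke} to $\sigma=\varrho$. The hypotheses give $u\neq-1$,
hence $l\neq2$, and $1+u+\dots+u^{s-1}\neq0$. By Lemma \ref{lem-C}, $C(t,s)$ has
the same length as its image under $F$. This is at most the length of the
restriction to the finite Hecke algebra. That restriction is the module $N$
induced from the character $T_i\mapsto-1$ for $i<t$, $T_i\mapsto u$ for $i>t$.

Let $x_1,\dots,x_s$ be the standard basis of $\Fl^{\,s}$. For $1\leq i<s$, put
$$a_i=ux_i-x_{i+1},\qquad f_i=x_i^*-x_{i+1}^*,\qquad
p_i=a_i\otimes f_i:\ v\mapsto f_i(v)a_i .$$
Let $p_i$ act on exterior powers as a derivation. Let $x_I$ be a standard basis
vector of $\bigwedge^t\Fl^{\,s}$, and let $I'$ be the image of $I$ under the
transposition $(i,i+1)$. Then $u-p_i$ sends $x_I$ to
$$ux_I,\qquad -x_I,\qquad x_{I'},\qquad (u-1)x_I+ux_{I'},$$
according as $I\cap\{i,i+1\}$ is $\emptyset$, $\{i,i+1\}$, $\{i\}$ or $\{i+1\}$.
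These are the formulas for $T_i$ in the standard basis of $N$. So
$N=\bigwedge^t\Fl^{\,s}$, with $T_i=u-p_i$.

The span $A$ of the $a_i$ is the kernel of the linear form $x_i\mapsto u^{i-1}$.
The common kernel of the $f_i$ is spanned by $z=\sum x_i$, and $z\notin A$.
Hence $N\simeq\bigwedge^tA\oplus\bigwedge^{t-1}A$, and the $f_i$ form a basis of
$A^*$. The non-zero exterior powers of $A$ are simple
$\mathfrak{gl}(A)$-modules. So it suffices to show that the Lie algebra
$\mathfrak g$ generated by the $p_i$ on $A$ is $\mathfrak{gl}(A)$.

The element $e=p_i/(u+1)$ is a projector of rank one. For $y\in\mathfrak g$, we
have $eye\in\Fl\,e$ and
$$2ey=[e,[e,y]]+[e,y]+2eye ,$$
so $p_i\mathfrak g\subset\mathfrak g$. Thus $\mathfrak g$ contains all the
products $p_ip_{i\pm1}\cdots p_j$ with consecutive indices. Since
$f_i(a_{i\pm1})\neq0$, these are non-zero multiples of the $a_i\otimes f_j$,
which span $\mathfrak{gl}(A)$.
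\end{proof}

For a partition $\lambda$, let $\lambda'$ be the partition formed by its parts
greater than $1$, and let $|\lambda'|$ be their sum.

\begin{prop}\label{prop-LT}
If $m\nmid s$ and $1\leq t\leq s$, then
$$r_l(\LT_{t,s})=\sum_{\lambda\in\PC_{t-1}}I_\lambda(t,s),\qquad
I_\lambda(t,s):=I_{\lambda'}\times E(t-|\lambda'|,s-|\lambda'|).$$
If moreover $m>2$, then $I_\lambda(t,s)$ is irreducible, of level
$\lambda\cup(1^{s-t+1})$.
\end{prop}

\begin{proof}
Let $0\leq t\leq s$ and $\lambda\in\PC_t$. Since $m$ divides $|\lambda'|$,
Proposition \ref{prop-main}(iii) gives
\begin{equation}\label{eq-IZ}
I_\lambda\times Z_{s-t}\{t\}\simeq
I_{\lambda'}\times C(t-|\lambda'|,s-|\lambda'|).
\end{equation}
By Lemma \ref{lem-C} and (P), all the constituents of \eqref{eq-IZ} have level
$\lambda\cup(1^{s-t})$. By \eqref{eq-LT}, the sum of \eqref{eq-IZ} over
$\lambda\in\PC_t$ is $r_l(\LT_{t,s})+r_l(\LT_{t+1,s})$. Taking superunipotent
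parts, we get
\begin{equation}\label{eq-CE}
[C(t,s)]=E(t,s)+E(t+1,s).
\end{equation}
This holds whenever $m\nmid s$, so we may substitute it in \eqref{eq-IZ}:
$$r_l(\LT_{t,s})+r_l(\LT_{t+1,s})=\sum_{\lambda\in\PC_t}I_{\lambda'}\times
\bigl(E(t-|\lambda'|,s-|\lambda'|)+E(t+1-|\lambda'|,s-|\lambda'|)\bigr).$$
As $\LT_{0,s}=0$ and $E(0,\cdot)=0$, the formula follows by induction on $t$. If
$m>2$, then \eqref{eq-CE} and Lemma \ref{lem-hook} show that $E(t,s)$ is
irreducible for $1\leq t\leq s$, the case $s=1$ being trivial. We conclude by
(P).
\end{proof}

\begin{exems}
Neither hypothesis can be dropped, even for the irreducibility of $E(t,s)$
asserted in \cite[4.1.1]{B1}. By \eqref{eq-LT}, $J_{(1,\dots,1)}E(t,s)$ always
has length $\binom{s-1}{t-1}$. So if $1<t<s$ and $E(t,s)$ contains a twist of
$Z_s$, then $E(t,s)$ is reducible.

(1) Let $m\mid s$, $s\geq3$ and $\varrho\{1\}\not\simeq\varrho$; for instance,
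take $\pi$ trivial, $q=2$, $l=7$ and $s=3$. Since $\varrho\{s\}\simeq\varrho$,
the product $\varrho\times Z_{s-1}\{1\}$ has the two distinct constituents $Z_s$
and $Z_s\{1\}$. The first is $r_l(\LT_{1,s})$, so the second occurs in $E(2,s)$.
For the case where $\pi$ is trivial and $q$ has order $s$ modulo $l$, see also
\cite[\S2]{D3}.

(2) Let $m=2$ and $s=5$. By (H), $L(\varrho,2)\simeq Z_2\{3\}$, and also
$Z_3\{2\}\simeq Z_3$. So $C(2,5)$ has the same constituents as
$Z_3\times Z_2\{3\}$, and one of them is $Z_5$. By \eqref{eq-CE}, $E(2,5)$ or
$E(3,5)$ is reducible.
\end{exems}

\subsection{Structure of the induction lattice}

Assume that $m>2$ and $m\nmid s$, and let $1\leq t\leq s$. Let $\ZC_n$ be a
lattice in $\Speh_n$; it is unique up to homothety by Lemma \ref{lem-head}(b).
The sequences \eqref{eq-LT} give two lattices in $\LT_{t,s}$:
$$\Lambda_{t,s}=\text{the image of }\Lambda_{t-1}\times\ZC_{s-t+1}\{t-1\},
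\qquad
\Lambda'_{t,s}=\LT_{t,s}\cap\bigl(\Lambda_t\times\ZC_{s-t}\{t\}\bigr).$$

\begin{prop}\label{prop-LTlattice}
\leavevmode
\begin{itemize}
\item[(i)] The subrepresentations of $\overline{\Lambda_{t,s}}$ correspond to
the upward closed subsets of $\PC_{t-1}$. Its graph of extensions has an arrow
$I_\lambda(t,s)\to I_\mu(t,s)$ if and only if $\mu$ covers $\lambda$. This graph
is the reverse lexicographic path if and only if $t\leq m(l+1)$.
\item[(ii)] The lattices $\Lambda_{t,s}$ and $\Lambda'_{t,s}$ are homothetic.
\end{itemize}
\end{prop}

\begin{proof}
For $t=1$ the reduction is irreducible, so let $t\geq2$. Put
$Z=Z_{s-t+1}\{t-1\}$ and $Z'=Z_{s-t}\{t\}$.

(i) For $\lambda\in\PC_{t-1}$, let $U'_\lambda$ be the image of
$U_\lambda\times Z$ under the surjection
$S_{t-1}\times Z\to\overline{\Lambda_{t,s}}$. We saw after \eqref{eq-IZ} that
the constituents of $I_\mu\times Z$ have level $\mu\cup(1^{s-t+1})$. So the
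constituents $I_\mu(t,s)$ of $U'_\lambda$ satisfy $\mu\succeq\lambda$, and those
of $\overline{\Lambda_{t,s}}/U'_\lambda$ do not. Moreover, $U'_\lambda$ is a
quotient of a product of cuspidal representations with sizes
$\lambda\cup(1^{s-t+1})$, so its head is $I_\lambda(t,s)$. This is the analogue
of Proposition \ref{prop-lattice}(i). The proofs of Proposition
\ref{prop-lattice}(ii) and Corollary \ref{coro-path} now apply unchanged.

(ii) Scale $\Lambda_{t,s}$ so that it lies in $\Lambda'_{t,s}$ and the induced
map $f:\overline{\Lambda_{t,s}}\to S_t\times Z'$ is non-zero. It suffices to
prove that $f$ is injective. Indeed,
$\overline{\Lambda_{t,s}}\to\overline{\Lambda'_{t,s}}$ is then injective, hence
bijective as the lengths agree, and Nakayama's lemma applies.

Let $Y$ be the image of $f$. Adjunction gives a non-zero map
$J_{(t,s-t)}Y\to S_t\otimes Z'$. By Lemma \ref{lem-level}(b), its image has
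$I_{(1^t)}\otimes Z'$ as a quotient, so the map is onto by Lemma
\ref{lem-head}(a). Thus some constituent of $J_{(t,s-t)}Y$ has a generic first
factor.

Let $U_\mu$ be the socle of $S_{t-1}$, so that $\mu$ is the greatest element of
$\PC_{t-1}$. If $\ker f\neq0$, then $\ker f\supset U'_\mu$ by (i), and $Y$ is a
quotient of $(S_{t-1}/U_\mu)\times Z$. By the geometric lemma, every first
factor in $J_{(t,s-t)}Y$ then occurs either in
$(S_{t-1}/U_\mu)\times\varrho\{t-1\}$, or in a product with a factor
$Z_c\{t-1\}$, $c\geq2$. All these products are degenerate, a contradiction.
\end{proof}

\end{document}
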